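\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
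\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\bV}{\mathbf V}
\newcommand{\hc}{\widehat c_W}
\newcommand{\cvir}{c^{\mathrm{vir}}}
\DeclareMathOperator{\Gys}{Gys}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\at}{at}

\begin{document}
\title{Half-twisted classes in Quantum Singularity Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every admissible Landau-Ginzburg pair $(W,G)$ and in every genus, we construct a canonical coherent cohomology class on a universal Picard stack of twisted curves. We prove that its restriction to the moduli space of spin curves with narrow markings is the FJRW virtual class. In genus one the new class is the elliptic genus. We give two applications:
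(1) over smooth curves, Witten's top Chern class is obtained from an explicit determinant by removing its singularities on the universal Jacobian;
(2) every narrow FJRW class satisfies a Ward identity which refines the grading equation behind the Virasoro constraint $L_0$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{2}\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

He and Shen \cite{HS} conjectured that the quantum singularity theory \cite{FJR,PV,KL} of every admissible Landau-Ginzburg pair satisfies Virasoro constraints. Their constraint $L_0$ combines two facts of different origin. One is the formula for the degree of the virtual class. The other is a supertrace formula for the Poincar\'e series of the state space, and this series is the value at the cusp of the elliptic genus \cite{Wit2,KYY,BH}.

In physics both facts come from the $U(1)$ current of the \emph{half-twisted} model \cite{Wit2}. The current couples the model to a line bundle $M$ on the curve, in which the potential $W$ takes its values. On an elliptic curve, the dependence on $M$ is the elliptic genus. The choice $M=\omega_{\log}$ gives FJRW theory.

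The mathematical constructions of the virtual class need $M=\omega_{\log}$, because they use the trace map on $H^1(\omega)$. On a smooth curve, every other line bundle of degree $2g-2$ has $H^1=0$. In this paper we show that the virtual class nevertheless extends to all $M$, in all genera and across the boundary, as a class in coherent cohomology.

\subsection{Admissible pairs and their Picard stacks}

Let $W(x_1,\dots,x_n)$ be a non-degenerate quasi-homogeneous polynomial with weights $q_i\in(0,\frac12]$ and central charge $\hc=\sum_i(1-2q_i)$. Let $G$ be a group of diagonal symmetries of $W$ which contains $J=(e^{2\pi\sqrt{-1}q_i})_i$. Such a pair $(W,G)$ is called \emph{admissible}. Let $\Gamma\subset\mathbb G_m^n$ be generated by $G$ and the elements $(e^{q_1t},\dots,e^{q_nt})$, $t\in\C$. Then $W$ is semi-invariant under $\Gamma$, with a character $\chi$ whose kernel is $G$.

Fix $g\ge0$ and $k\geq1$ with $2g-2+k>0$. Fix $\gamma_1,\dots,\gamma_k\in G$ and write $\gamma_j=(e^{2\pi\sqrt{-1}\theta_i^j})_i$ with $0\le\theta_i^j<1$. We assume that each $\gamma_j$ is \emph{narrow}, that is, all $\theta^j_i\neq0$. Put
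\begin{equation}\label{degrees}
\iota_j=\sum_i(\theta_i^j-q_i),\qquad
D_i=(1-2q_i)(g-1)+\sum_j(\theta_i^j-q_i),\qquad
D=\sum_iD_i .
\end{equation}
Thus $D=\hc(g-1)+\sum_j\iota_j$. We assume $D\in\mathbb Z$; otherwise there are no spin curves of this type.

\subsubsection{The stacks $\cP$ and $\cW$}
A $\Gamma$-torsor on a twisted curve $\cC$ gives line bundles $L_1,\dots,L_n$, and a line bundle $M$ associated with $\chi$. We write
$$E_i=L_i^{-1}\otimes M,\qquad \cV=\bigoplus_iL_i,\qquad \cE=\bigoplus_iE_i .$$

\begin{definition}
The stack $\cP$ parametrizes the following data:
\begin{itemize}
\item a balanced twisted curve $\cC$ of genus $g$ with markings $\Sigma_1,\dots,\Sigma_k$ and stable coarse curve;
\item a $\Gamma$-torsor on $\cC$ with representable classifying map, with monodromy $\gamma_j$ at $\Sigma_j$ and arbitrary monodromies in $G$ at the nodes;
\item a trivialization of $M|_{\Sigma_1}$.
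\end{itemize}
We denote by $\cP^m$ the part on which $\deg M=2g-2+k+m$.
\end{definition}

The stack $\cP$ is a smooth Deligne-Mumford stack, locally of finite type and in general not separated. It is smooth of relative dimension $g$ over the stack $\mathfrak M$ of twisted curves. The locus $\cW\subset\cP^0$ where $M\cong\omega_{\log}$ is the moduli stack of $\Gamma$-spin curves \cite{PV}. It is smooth and proper, has a projective coarse space, and is \'etale over $\mathfrak M$. It carries the FJRW virtual class
$$\cvir\in H^{D}(\cW,\Omega^D_{\cW})\subset H^{2D}(\cW,\C).$$
We use the definition by cosection localization. For narrow markings it agrees with the other constructions \cite{CLL}.

\subsubsection{Coefficients}
Let $\pi:\cC\to\cP$ be the universal curve. We define perfect complexes and a line bundle
\begin{equation}\label{coefficients}
\cA=R\pi_*\cV,\qquad \cB=R\pi_*\cE,\qquad \cQ=R\pi_*(\Omega_\pi\otimes M),\qquad \cL=\det\cA\otimes(\det\cB)^{-1}.
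\end{equation}
On $\cW$, Serre duality trivializes $\cL$, and the Kodaira-Spencer map identifies $\cQ$ with $\Omega_\cW$. Along the Jacobian of a smooth curve, $\cL$ is numerically $\hc$ times the theta divisor; see \eqref{level}.

\subsection{Main results}

\subsubsection{Extension of the virtual class}

\begin{theorem}\label{thm-main}
For every admissible pair $(W,G)$ and every $m$, the residue formula \eqref{def-Z} defines a canonical class
$$\cZ\in H^D\Big(\cP^m,\ \textstyle\bigwedge^{D+\hc m}\cQ\otimes\cL\Big).$$
For $m=0$, its restriction to $\cW$ is equal to $\cvir$ up to an overall sign.
\end{theorem}

We call $\cZ$ the \emph{half-twisted class}. Negative exterior powers are understood to be zero.

\subsubsection{Free fields and the elliptic genus}
For local sections $x$ of $\cV$ and $\xi$ of $\cE$, the expression
\begin{equation}\label{current}
\lambda=\sum_i\big((1-q_i)\,\xi_i\,dx_i-q_i\,x_i\,d\xi_i\big)
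\end{equation}
is a well-defined section of $\Omega_\pi\otimes M$. Let $\cU\subset\cP^0$ be the open substack where $H^0(\cV)=0=H^1(\cE)$. On $\cU$ the sheaves $A=R^1\pi_*\cV$ and $B=\pi_*\cE$ are vector bundles of rank $D$, and \eqref{current} induces classes
$$\beta\in H^1(\cU,A^\vee\otimes B^\vee\otimes\cQ),\qquad
\det\beta\in H^D\big(\cU,\textstyle\bigwedge^D\cQ\otimes\cL\big).$$
They do not involve the coefficients of $W$. Using only the $i$-th variable, we get in the same way $\cL_i$, $\cU_i$ and $\beta_i$. A superscript ``sm'' denotes the locus of smooth curves.

\begin{theorem}\label{thm-free}
\begin{enumerate}
\item For every admissible pair, $\cZ|_\cU=\pm\det\beta$.
\item Let $W=\sum_ix_i^{r_i}$, let $G$ be any admissible group, and suppose that all $D_i\geq0$. Then $\det\beta_i$ has a unique extension
$$\cZ_i\in H^{D_i}\big(\cP^{0,\rm sm},\textstyle\bigwedge^{D_i}\cQ\otimes\cL_i\big),$$
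and $\cvir=\pm\prod_i\cZ_i|_{\cW^{\rm sm}}$ in $H^D(\cW^{\rm sm},\Omega^D)$.
\end{enumerate}
\end{theorem}

Witten asked for a top Chern class of $R^1\pi_*L$ on the moduli of $r$-spin curves, where $h^0(L)$ jumps \cite{Wit1}. Over smooth curves and in Hodge cohomology, Part (2) describes this class without any virtual construction. One moves $L$ off the spin locus, takes a determinant, and extends it.

\begin{corollary}\label{cor-elliptic}
Let $g=k=1$ and $\gamma_1=J$. Then $\cZ$ is a regular section of $\cL$ on $\cP^0$, and
$$\cZ=\pm\prod_i\frac{\vartheta(E_i)}{\vartheta(L_i)},$$
where $\vartheta(L)$ is the canonical section of $(\det R\pi_*L)^{-1}$.
\end{corollary}

This is the elliptic genus of $(W,G)$, sector by sector; see Remark \ref{rem-elliptic}. So $\cZ$ may be viewed as an elliptic genus in arbitrary genus, with the FJRW class as a special value.

\subsubsection{A Ward identity}
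Let $p_j$ be the markings of the coarse curve and let $K$ be its canonical class. The degree formula which enters $L_0$ says that $D$ is the degree of the $\mathbb Q$-divisor
\begin{equation}\label{charge}
N=\frac{\hc}{2}K+\sum_j\iota_j\,p_j .
\end{equation}
The next result involves the divisor class of $N$, and not only its degree. Let $\mathbb E$ be the Hodge bundle. In Section \ref{sec-ward} we define a derivation
$$\varrho:H^b(\cW,\Omega^a)\to H^{b+1}(\cW,\Omega^a\otimes\mathbb E),$$
which depends only on the family of twisted curves. Over smooth curves we also define a class $\nu(N)\in H^1(\cW^{\rm sm},\mathbb E)$, linear in $N$.

\begin{theorem}\label{thm-ward}
The class $\nu(N)$ is the restriction of a canonical class $\nu\in H^1(\cW,\mathbb E)$, and
$$\varrho(\cvir)=\nu\cup\cvir\qquad\text{in } H^{D+1}(\cW,\Omega^D\otimes\mathbb E).$$
\end{theorem}

\subsection{Earlier work and scope}
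The expression \eqref{current} is one of the two supercurrents in the free field description of the half-twisted model \cite{Wit2}; see \cite{GM} for a treatment by vertex algebras. Katz and Sharpe \cite{KS} proposed that half-twisted correlators should be classes in coherent cohomology. Residue formulas for Landau-Ginzburg correlators of B-model type appear in \cite{Va,MS}.

Our comparison with the virtual class uses transgression of forms as in \cite{PTVV}, and a choice of resolution which goes back to \cite{PV1}. Lemma \ref{lem-euler} is a Hodge-theoretic formula for a special case of the localized square root Euler class of \cite{OT}. That class is applied to maps into critical loci in \cite{CZ}. Coherent cohomology on derived moduli spaces is also the setting of the recently proposed proof of the Virasoro conjecture in Gromov-Witten theory \cite{LW}. We use no result of that paper.

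We do not prove the Virasoro conjecture of \cite{HS} here. The comparison in Theorem \ref{thm-main} is made in cohomology and for narrow markings. No condition is imposed at the nodes.

\medskip
\paragraph*{\bf Plan of the paper}
In Section \ref{sec-residue} we set up residues for two-term complexes. In Section \ref{sec-class} we construct $\cZ$. In Section \ref{sec-compare} we prove Theorem \ref{thm-main}. In Section \ref{sec-free} we prove Theorem \ref{thm-free} and Corollary \ref{cor-elliptic}. In Section \ref{sec-ward} we prove Theorem \ref{thm-ward}.

\section{Gysin maps and residues}\label{sec-residue}

In this section we recall the part of Grothendieck duality that we need.

We work over $\C$ with cohomological gradings. Functors and fiber products are derived. We omit pullbacks, and pushforwards along affine maps, from the notation. A \emph{section} of a complex $\cF$ is a point of the mapping space from $\cO$ to $\cF$. Two null-homotopies of the same section therefore differ by a section of $\cF[-1]$. The symbol $\pm$ denotes a sign which depends only on the ranks of the bundles involved.

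\subsection{Gysin maps}
Let $S$ be a smooth Deligne-Mumford stack. Let $\cF$ be a perfect complex on $S$ of Tor-amplitude $[0,1]$ and rank $f$. Its total space $\bV(\cF)=\operatorname{Spec}\Sym\cF^\vee$ is quasi-smooth over $S$, with relative dualizing complex $\det\cF^\vee[f]$. The trace of the zero section is a map of $\cO_{\bV(\cF)}$-modules
\begin{equation}\label{thom}
\cO_S\longrightarrow\cO_{\bV(\cF)}\otimes\det\cF^\vee[f].
\end{equation}
The complex of all such maps is $\cO_S$, so \eqref{thom} is determined by its local form.

Let $T$ be a derived stack over $S$. A section $j$ of $\cF$ over $T$ is a map $T\to\bV(\cF)$. Let $Z(j)$ be its derived zero locus. Pulling back \eqref{thom}, we get
$$\Gys_j:\cO_{Z(j)}\longrightarrow\cO_T\otimes\det\cF^\vee[f].$$
Since its source is supported on $Z(j)$, it lifts uniquely to local cohomology along $Z(j)$.

\begin{lemma}\label{lem-gysin}
\begin{enumerate}
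\item Gysin maps commute with base change. Let $\cF'\to\cF\to\cF''$ be an exact triangle of complexes of amplitude $[0,1]$. Let $j''$ be the image of $j$, and let $j'$ be the induced section of $\cF'$ over $Z(j'')$. Then $Z(j)=Z(j')$ and $\Gys_j=\pm\Gys_{j''}\circ\Gys_{j'}$.
\item If $\cF$ is a vector bundle, then $\Gys_j$ is, up to sign, the projection of the Koszul complex onto its top exterior power.
\item Let $\cF=F[-1]$ with $F$ a vector bundle of rank $r$. Locally $j=(\eta_1,\dots,\eta_r)$ with $\deg\eta_a=-1$, and $\cO_{Z(j)}=\cO_T[u_1,\dots,u_r]$ with $\delta u_a=\eta_a$. Then
$$\Gys_j(\phi)=\pm\,\eta_1\cdots\eta_r\cdot\phi|_{u=0}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the compatibility of traces with base change and composition. Part (2) is the usual description of the trace of a regular embedding. For (3) we may take $T=\bV(\cF)$. Then $\cO_T$ is the exterior algebra of $F^\vee$, and the trace of the finite map $T\to S$ takes the top coefficient. The trace of the zero section is the $\cO_T$-linear right inverse of this map, namely $1\mapsto\pm\eta_1\cdots\eta_r$.
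\end{proof}

\subsection{Residues}
Let $\cA$ and $\cB$ be perfect complexes on $S$ of amplitude $[0,1]$. Put
$$Y=\bV(\cA),\qquad \cL=\det\cA\otimes(\det\cB)^{-1},\qquad e=\rk\cB-\rk\cA .$$
Let $j$ be a section of $\cB$ over $Y$, and suppose that $X=Z(j)$ is set-theoretically contained in the zero section $S\subset Y$. The trace of $Y\to S$ with supports is a map $R\Gamma_S\cO_Y\to\det\cA[-\rk\cA]$. Composing it with $\Gys_j$, we obtain a map of complexes on $S$,
\begin{equation}\label{def-res}
\Res:\cO_X\longrightarrow\cL[e].
\end{equation}
It commutes with base change. For a direct sum of two sets of data it is the tensor product of the two residues.

Suppose that $\cA=[A^0\to A^1]$. Let $U=\Tot(A^0)$, and let $s$ be the section of $A^1$ over $U$ given by the differential. Then $Y=Z(s)$, and transitivity of traces gives
\begin{equation}\label{res-explicit}
\Res=\pm\operatorname{res}_{U/S}\circ\Gys_s\circ\Gys_j .
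\end{equation}
Here $\operatorname{res}_{U/S}$ is the classical Grothendieck residue along the fibers of $U\to S$.

\section{The half-twisted class}\label{sec-class}

In this section $\pi:\cC\to S$ is any family of twisted curves with a $\Gamma$-torsor, over a smooth Deligne-Mumford stack. We use the notation \eqref{coefficients}.

\subsection{Sections of the critical locus}
The stack $Y=\bV(\cA)$ is the derived stack of sections of $\cV$. The gradient $x\mapsto(\partial_1W(x),\dots,\partial_nW(x))$ is a polynomial map $\cV\to\cE$. It induces a section $j$ of $\cB$ over $Y$. A geometric point of $X=Z(j)$ is a section $x$ on a reduced curve which takes values in the critical locus of $W$. Since $W$ is non-degenerate, $x=0$. Hence the residue \eqref{def-res} is defined.

\begin{example}
Take the trivial torsor on a smooth curve of genus $g$. Then $\cO_Y$ is freely generated by the $x_i$ and by odd variables $\eta_{i,a}$, $1\le a\le g$. The components of $j$ are $\partial_iW$ and $\sum_l\partial_i\partial_lW\,\eta_{l,a}$. By Lemma \ref{lem-gysin},
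$$\Res(f)=\pm\operatorname{res}\begin{bmatrix}f\cdot\operatorname{Hess}(W)^g\,dx_1\cdots dx_n\\ \partial_1W,\dots,\partial_nW\end{bmatrix},\qquad f\in\C[x_1,\dots,x_n].$$
This is Vafa's formula for the topological B-model \cite{Va}.
\end{example}

\subsection{The supercurrent}
Let $\Gamma$ act on $\C^{2n}$, with coordinates $(x_i,\xi_i)$, so that each $x_i\xi_i$ has character $\chi$. The one-form $\lambda$ in \eqref{current} has character $\chi$. The Lie algebra of $\Gamma$ is spanned by
$$\sum_i\big(q_ix_i\partial_{x_i}+(1-q_i)\xi_i\partial_{\xi_i}\big),$$
and the contraction of $\lambda$ with this vector field is zero. Thus $\lambda$ descends to a section of $\bL_{[\C^{2n}/\Gamma]}\otimes\cO(\chi)$.

Consider the two $\Gamma$-invariant subvarieties
$$\Lambda_0=\{\xi=0\},\qquad\Lambda_1=\{\xi_i=\partial_iW(x)\}.$$
We have $\lambda=\sum_i\xi_i\,dx_i-d\big(\sum_iq_ix_i\xi_i\big)$. So $\lambda$ restricts to zero on $\Lambda_0$, and by Euler's identity it restricts to $dW-dW=0$ on $\Lambda_1$. The cotangent complexes of the smooth stacks $[\Lambda_a/\Gamma]$ lie in degrees $\geq0$. Hence these two null-homotopies are unique.

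Let $T=\bV(\cA\oplus\cB)$ be the derived stack of sections of $\cV\oplus\cE$. Let $u:\cC_T\to[\C^{2n}/\Gamma]$ be the universal map. We project $u^*\lambda$ along $\bL_{\cC_T}\to\bL_{\cC_T/T}=\Omega_\pi$ and push forward. This gives a section $b$ of $\cQ$ over $T$, which is bilinear in $(x,\xi)$.

The inclusions of $\Lambda_0$ and $\Lambda_1$ induce maps $i_0,i_1:Y\to T$. They are the zero section and the graph of $j$, so their fiber product is $X$. Both $i_0^*b$ and $i_1^*b$ have canonical null-homotopies. Their difference on $X$ is a class
$$\sG\in H^{-1}(X,\cQ),$$
which we call the \emph{supercurrent}. Since $\Sym^p(\cQ[-1])=\bigwedge^p\cQ[-p]$, we obtain classes
$$\Res\Big(\frac{\sG^p}{p!}\Big)\in H^{e-p}\big(S,\textstyle\bigwedge^p\cQ\otimes\cL\big),\qquad p\geq0 .$$

\subsection{The grading}
Suppose now that the monodromies at the markings are $\gamma_1,\dots,\gamma_k$ and that $\deg M=2g-2+k+m$. By Riemann-Roch,
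\begin{equation}\label{ranks}
\rk R\pi_*L_i=-D_i+q_im,\qquad\rk R\pi_*E_i=D_i+(1-q_i)m,\qquad e=2D+\hc m .
\end{equation}

\begin{lemma}\label{lem-weight}
We have $\Res(\sG^p)=0$ unless $p=D+\hc m$.
\end{lemma}

\begin{proof}
The construction is invariant under automorphisms of the torsor. The automorphism $(e^{q_1t},\dots,e^{q_nt})$ acts on $L_i$, $E_i$ and $M$ with weights $q_i$, $1-q_i$ and $1$. By \eqref{ranks}, it acts on $\bigwedge^p\cQ\otimes\cL$ with weight
$$p+\sum_iq_i(-D_i+q_im)-\sum_i(1-q_i)\big(D_i+(1-q_i)m\big)=p-D-\hc m.\qedhere$$
\end{proof}

\begin{definition}
Let $p=D+\hc m$. The \emph{half-twisted class} is
\begin{equation}\label{def-Z}
\cZ=\Res\Big(\frac{\sG^p}{p!}\Big)\in H^D\big(S,\textstyle\bigwedge^p\cQ\otimes\cL\big).
\end{equation}
We put $\cZ=0$ if $p<0$.
\end{definition}

Taking $S=\cP^m$ gives the class in Theorem \ref{thm-main}.

\section{Restriction to spin curves}\label{sec-compare}

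In this section $S=\cW$ and $M=\omega(\Sigma)$, where $\omega$ is the relative dualizing sheaf and $\Sigma=\sum_j\Sigma_j$. We prove Theorem \ref{thm-main} in three steps:
\begin{enumerate}
\item We identify $X$ with a relative critical locus, and $\sG$ with a derivative along $S$.
\item We choose a presentation in which the cosection is defined on a smooth ambient space.
\item We express cosection localization as a residue.
\end{enumerate}

\subsection{The supercurrent as a derivative}

\subsubsection{Relative critical loci}
Let $Y\to R$ be a quasi-smooth map to a smooth stack, and let $w$ be a section of $\cO_Y[-1]$. Consider the exact triangle
$$\Omega_R[-1]\longrightarrow\bL_Y[-1]\longrightarrow\bL_{Y/R}[-1]\xrightarrow{\ \partial\ }\Omega_R .$$
Let $\Crit(w/R)$ be the zero locus of $d_{Y/R}w$. On this locus $dw$ lifts canonically to a section $\Xi_R$ of $\Omega_R[-1]$.

Equivalently, $\partial(d_{Y/R}w)$ has two null-homotopies on $\Crit(w/R)$. One comes from the lift $dw$, and the other from the vanishing of $d_{Y/R}w$. Their difference is $\pm\Xi_R$.

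\subsubsection{The function $w$}
Since the markings are narrow, $R\pi_*(\cV|_\Sigma)=0=R\pi_*(\cE|_\Sigma)$. Hence
$$\cB=R\pi_*(\cV^\vee\otimes\omega)=\cA^\vee[-1],$$
and the pullback of $\cB$ to $Y=\bV(\cA)$ is $\bL_{Y/S}[-1]$. We write $\langle\ ,\ \rangle$ for the Serre pairing and define functions of degree $-1$,
$$\phi=\sum_iq_i\langle\xi_i,x_i\rangle\ \text{ on }T,\qquad w=i_1^*\phi\ \text{ on }Y .$$
By Euler's identity, $w$ is the trace of the differential $W(x)$.

Let $\kappa:\cQ\to\Omega_S$ be obtained from the extension
\begin{equation}\label{KS}
0\to\Omega_S\otimes\omega\to\Omega_\cC(\log\Sigma)\otimes\omega\to\Omega_\pi\otimes M\to0
\end{equation}
and the trace $R\pi_*\omega\to\cO_S[-1]$. This is the dual of the Kodaira-Spencer map. It is an isomorphism, because $\cW\to\mathfrak M$ is \'etale.

\begin{proposition}\label{prop-noether}
There is a homotopy $j\simeq d_{Y/S}w$. Under the resulting equivalence $X\simeq\Crit(w/S)$, we have $\kappa(\sG)=\pm\Xi_S$.
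\end{proposition}

\begin{proof}
For a derived stack $T'$ over $S$, let $\cK_{T'}$ be the fiber of the restriction map
$$\bL_{\cC_{T'}}\otimes M\longrightarrow\bL_{\Sigma_{T'}}\otimes M .$$
We have $\cC_{T'}=\cC\times_ST'$, and $\Sigma\to S$ is \'etale. So there are compatible exact triangles
$$\Omega_S\to\bL_{\cC_{T'}}\to\bL_{T'/S}\oplus\Omega_\pi,\qquad\Omega_S\to\bL_{\Sigma_{T'}}\to\bL_{T'/S}.$$
We tensor with $M$ and take fibers. This gives an exact triangle
$$\Omega_S\otimes\omega\longrightarrow\cK_{T'}\longrightarrow(\bL_{T'/S}\otimes\omega)\oplus(\Omega_\pi\otimes M).$$
Its boundary map is induced by $\partial$ on the first summand and by \eqref{KS} on the second. Now push forward and apply the trace. A section $\alpha$ of $\cK_{T'}$ yields a section $\alpha'$ of $\bL_{T'/S}[-1]$, a section $\alpha''$ of $\cQ$, and a homotopy
\begin{equation}\label{transgression}
\kappa(\alpha'')\simeq-\partial\alpha' .
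\end{equation}
These data are functorial in $T'$ and in $\alpha$.

We apply this to $u^*\lambda$. By narrowness, the space of sections of $\cV\oplus\cE$ over $\Sigma_T$ is contractible. So $u$ is canonically a map of pairs
$$(\cC_T,\Sigma_T)\to([\C^{2n}/\Gamma],B\Gamma).$$
The same holds for the two maps $\cC_Y\to[\Lambda_a/\Gamma]$. As $\chi$ is non-trivial, $R\Gamma(B\Gamma,\bL_{B\Gamma}\otimes\cO(\chi))=0$. Hence $\lambda$ and its null-homotopies lift uniquely to forms relative to $B\Gamma$.

We obtain a section $\alpha$ of $\cK_T$ with $\alpha''=b$. We also obtain null-homotopies of the pulled back forms $i_0^*\alpha$ and $i_1^*\alpha$ in $\cK_Y$, which induce the ones defining $\sG$. Let $h_0$ and $h_1$ be the induced null-homotopies of $i_0^*\alpha'$ and $i_1^*\alpha'$. By \eqref{transgression}, $\pm\kappa(\sG)$ is the difference of $\partial h_0$ and $\partial h_1$ on $X$.

The component $\alpha'$ is computed by differentiating along $T/S$, with the curve and the torsor fixed. The restriction to $\Sigma$ of any expression bilinear in $(x,\xi)$ factors through $R\pi_*(\cV|_\Sigma)\otimes R\pi_*(\cE|_\Sigma)=0$. So the trace of such an expression is the Serre pairing, and
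\begin{equation}\label{alpha}
\alpha'\simeq\sum_i\big((1-q_i)\langle\xi_i,dx_i\rangle-q_i\langle d\xi_i,x_i\rangle\big)=\langle\xi,dx\rangle-d_{T/S}\phi .
\end{equation}
The absolute differential $d\phi$ gives a null-homotopy of $\partial(d_{T/S}\phi)$. We use it to identify $\partial\alpha'$ with $\partial\langle\xi,dx\rangle$. The latter is the map $\partial:\bL_{Y/S}[-1]\to\Omega_S$, viewed as a fiberwise linear function on the total space $T$ of $\bL_{Y/S}[-1]$.

We have $i_1^*\langle\xi,dx\rangle=j$ and $i_1^*\phi=w$. So by \eqref{alpha}, $h_1$ is a homotopy $j\simeq d_{Y/S}w$. Under it, $\partial h_1$ is the null-homotopy of $\partial(d_{Y/S}w)$ given by $dw$.

Finally, $\alpha$, $h_0$ and \eqref{alpha} are equivariant of weight one for the scaling of $\xi$. This scaling acts trivially on $Y$, so a section of weight one over $Y$ has a unique equivariant null-homotopy. Hence $\partial h_0$ is the tautological null-homotopy of a linear function along the zero section. On $X$, this is the null-homotopy given by the vanishing of $j$. The difference of $\partial h_0$ and $\partial h_1$ is therefore $\pm\Xi_S$.
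\end{proof}

\subsection{A strict presentation}
The following lemma is of the same kind as those used in \cite{PV1,PV}.

\begin{lemma}\label{lem-strict}
There is a presentation $\cA=[A^0\to A^1]$ by vector bundles of constant rank with the following property. Let $U=\Tot(A^0)$, let $F$ be the pullback of $A^1$ to $U$, and write $Y=Z(s)$. Then $w$ is represented in the Koszul complex of $s$ by a section $\sigma\in H^0(U,F^\vee)$ with $\sigma(s)=0$.
\end{lemma}

\begin{proof}
The stack $\cW$ has a generating vector bundle $\mathcal G$ \cite{Kr}. Let $H$ be an ample line bundle on its coarse space. Start with any presentation. Then $w$ is a finite sum of classes in $H^{-1}(S,\Sym^c\cA^\vee)$. The complex $\Sym^c\cA^\vee$ has terms
$$K^{-l}=\Sym^{c-l}A^{0\vee}\otimes\textstyle\bigwedge^lA^{1\vee}.$$
Suppose that $w$ comes from the subcomplexes $K^{\geq-l}$ for some $l\geq2$. The obstruction to its coming from $K^{\geq-l+1}$ lies in $\bigoplus_cH^{l-1}(S,K^{-l})$.

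For $a\gg0$, choose a surjection $\widetilde A^1\to A^1$ from a direct sum of copies of $\mathcal G\otimes H^{-a}$. Put $\widetilde A^0=A^0\times_{A^1}\widetilde A^1$. This is a new presentation of $\cA$. The map $K^{-l}\to\widetilde K^{-l}$ factors through $\Sym^{c-l}A^{0\vee}\otimes\bigwedge^l\widetilde A^{1\vee}$, which has no higher cohomology by Serre vanishing. So the obstruction vanishes in the new presentation. After finitely many steps $w$ comes from $K^{\geq-1}$, as required.
\end{proof}

By Proposition \ref{prop-noether}, the cosection induced by $\sigma$ on the obstruction sheaf of the classical stack underlying $Y$ is
$$\dot x\longmapsto\sum_i\langle\partial_iW(x),\dot x_i\rangle,\qquad\dot x\in H^1(\cV).$$
This is the cosection used in \cite{CLL}. The common zero set of $s$ and $\sigma$ is the zero section $S\subset U$.

\subsection{Cosection localization as a residue}

Let $U$ be any smooth Deligne-Mumford stack of finite type. Let $F$ be a vector bundle of rank $r$, with a section $s$ and a cosection $\sigma$ such that $\sigma(s)=0$. Let $Z$ be their common zero set.

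We recall the localized class $s^!_\sigma[U]\in A_*(Z)$ from \cite[Section 3.1]{KL}. On a component where $\sigma=0$, it is the localized Euler class $e(F,s)$. On the other components, choose a projective birational map $\rho:\widetilde U\to U$, with $\widetilde U$ smooth, such that the image of $\rho^*\sigma$ is $\cO(-E)$ for an effective divisor $E$. Let $F'=\ker\rho^*\sigma$. Then $\rho^*s$ is a section of $F'$, and
\begin{equation}\label{KL}
s^!_\sigma[U]=-\rho_*\big(E\cdot e(F',\rho^*s)\big).
\end{equation}
As $t\to\infty$, the graphs of $ts$ specialize to the normal cone of the zero locus of $s$, inside the kernel of $\sigma$. So \eqref{KL} is the cosection localized virtual class of \cite{KL0}. For the data of Lemma \ref{lem-strict}, its cohomology class on $S$ is $\pm\cvir$.

Let $w$ be the function of degree $-1$ on $Y=Z(s)$ defined by $\sigma$. We have $\bL_{Y/U}[-1]=F^\vee$ and $d_{Y/U}w=\sigma$. Thus $\Crit(w/U)$ is the derived zero locus of the section $(s,\sigma)$ of $F\oplus F^\vee$. In a local frame its functions are $\cO_U[\eta_a,\zeta_a]$, with $\delta\eta_a=s_a$ and $\delta\zeta_a=\sigma_a$. Here $w=\sum_a\sigma_a\eta_a$, and
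\begin{equation}\label{Xi}
\Xi_U=dw-\delta\Big(\sum_a\zeta_a\,d\eta_a\Big)=\sum_a(\eta_a\,d\sigma_a+\zeta_a\,ds_a).
\end{equation}
We define
$$\epsilon(F,s,\sigma)=\Gys_{(s,\sigma)}\Big(\frac{\Xi_U^r}{r!}\Big)\in H^r_Z(U,\Omega_U^r).$$
We use the standard pullbacks, proper pushforwards and cycle classes in Hodge cohomology with supports; see \cite{CR}.

\begin{lemma}\label{lem-euler}
The class $\epsilon(F,s,\sigma)$ is the cycle class of $s^!_\sigma[U]$, up to a sign depending only on $r$.
\end{lemma}

\begin{proof}
\emph{Scaling.} Replace $\sigma$ by $t\sigma$, with $t\in\C^*$. This does not change the zero locus. It multiplies $\Xi_U$ by $t$ and the Gysin map by $t^{-r}$. Hence
\begin{equation}\label{scale}
\epsilon(F,s,t\sigma)=\epsilon(F,s,\sigma).
\end{equation}
If $\sigma=0$, the same argument shows that $\Gys_{(s,0)}(\Xi_U^a)=0$ for $a\neq r$.

\emph{Two special cases.} The class $\epsilon$ commutes with pullback along maps of smooth stacks. If $\sigma=0$, it is pulled back from the tautological section on $\Tot(F)$. There the support has codimension $r$, so the class can be computed locally. By \eqref{Xi} and Lemma \ref{lem-gysin}(2), it is
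$$\pm\begin{bmatrix}ds_1\wedge\cdots\wedge ds_r\\ s_1,\dots,s_r\end{bmatrix},$$
the class of the zero section up to sign. Thus $\epsilon(F,s,0)=\pm e(F,s)$. In the same way $\epsilon(F,0,\sigma)=\pm e(F^\vee,\sigma)$.

\emph{Extensions.} Let $0\to F'\to F\to F''\to0$ be an exact sequence of vector bundles, with $r'=\rk F'$ and $r''=\rk F''$. Suppose that $s$ lies in $F'$ and that $\sigma$ is induced by a cosection $\sigma''$ of $F''$. On $U\times\mathbb A^1$ consider the bundle
$$F_t=\{(f,l)\in F\oplus F''\ :\ f\bmod F'=tl\},$$
with the section $(s,0)$ and the cosection $(f,l)\mapsto\sigma''(l)$. Their common zero set is $Z\times\mathbb A^1$. The classes $\epsilon$ of the fibers are therefore the values of a polynomial in $H^r_Z(U,\Omega^r)[t]$.

For $t\neq0$ the fiber is $(F,s,t^{-1}\sigma)$. So this polynomial is constant by \eqref{scale}. For $t=0$ the fiber is the direct sum of $(F',s,0)$ and $(F'',0,\sigma'')$. In a direct sum, $\Xi_U$ is additive and the Gysin map is multiplicative. By the first step only one term of the binomial expansion survives. Hence
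$$\epsilon(F,s,\sigma)=\varepsilon(r',r'')\,e(F',s)\,e(F''^\vee,\sigma'')$$
for a universal sign $\varepsilon(r',r'')$. Taking $s=0$, $\sigma=0$ and bundles with $c_r(F)\neq0$, we find $\varepsilon(r',r'')=(-1)^{r''}\varepsilon(r,0)$.

\emph{The general case.} On a component where $\sigma=0$ we have $\epsilon=\varepsilon(r,0)\,e(F,s)$. On the other components we apply the previous step on $\widetilde U$, with $F''=\cO(-E)$. This gives
$$\rho^*\epsilon=-\varepsilon(r,0)\,E\cdot e(F',\rho^*s).$$
Since $\rho_*\rho^*$ is the identity, the lemma follows from \eqref{KL}.
\end{proof}

\subsection{A proof of Theorem \ref{thm-main}}
If $D<0$, both classes vanish. Assume $D\geq0$ and choose a presentation as in Lemma \ref{lem-strict}. Put $a=\rk A^0$ and $r=\rk A^1=D+a$. By Proposition \ref{prop-noether},
$$\cZ|_\cW=\pm\Res(\Xi_S^D/D!).$$

Let $X'=\Crit(w/U)$, and let $\overline\Xi$ be the image of $\Xi_U$ in $\Omega_{U/S}[-1]$. We apply Lemma \ref{lem-gysin}(1) to the triangle
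$$\Omega_{U/S}[-1]\longrightarrow\bL_{Y/S}[-1]\longrightarrow\bL_{Y/U}[-1].$$
It shows that $X$ is the zero locus of $\overline\Xi$ on $X'$, and that $\Gys_j=\pm\Gys_\sigma\circ\Gys_{\overline\Xi}$. Moreover, $\Xi_S$ is the resulting lift of $\Xi_U|_X$. In other words,
$$X=X'\times_{\bV(\Omega_U[-1])}\bV(\Omega_S[-1]),$$
where the total spaces are taken over $U$, and $\Xi_U$, $\Xi_S$ are the tautological sections.

The algebras of functions on these two total spaces are the exterior algebras of $T_U$ and $T_S$. By Lemma \ref{lem-gysin}(3), the Gysin map between them is, up to sign, the canonical inclusion
$$\det T_{U/S}\otimes\textstyle\bigwedge^\bullet T_S\longrightarrow\bigwedge^{a+\bullet}T_U .$$
In the relevant degree this inclusion is dual to the projection $\operatorname{pr}:\Omega_U^r\to\Omega^a_{U/S}\otimes\Omega_S^D$. By base change,
$$\Gys_{\overline\Xi}\big(\Xi_S^D/D!\big)=\pm\operatorname{pr}\big(\Xi_U^r/r!\big).$$
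Together with \eqref{res-explicit}, this gives
$$\cZ|_\cW=\pm\operatorname{res}_{U/S}\operatorname{pr}\,\epsilon(F,s,\sigma).$$

The map $\operatorname{res}_{U/S}\circ\operatorname{pr}:H^r_S(U,\Omega^r_U)\to H^D(S,\Omega_S^D)$ is the pushforward along $U\to S$. It sends the class in $U$ of a cycle supported on $S$ to the class of that cycle in $S$. By Lemma \ref{lem-euler}, $\cZ|_\cW=\pm\cvir$. All ranks are constant on $\cW$, so the sign is the same on every component.
\qed

\section{Free fields and the elliptic genus}\label{sec-free}

In this section we compute $\cZ$ away from the jumping loci. Throughout, $m=0$.

\subsection{A proof of Theorem \ref{thm-free}, Part (1)}
On $\cU$ we have $\cA=A[-1]$ and $\cB=B$. The bilinear section $b$ is therefore a class in $H^1(\cU,A^\vee\otimes B^\vee\otimes\cQ)$, and this is the class $\beta$. By definition, $\det\beta$ is the image of $\beta^D/D!$ under
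$$\textstyle\bigwedge^D(A^\vee\otimes B^\vee\otimes\cQ)\longrightarrow\det A^\vee\otimes\det B^\vee\otimes\bigwedge^D\cQ=\cL\otimes\bigwedge^D\cQ .$$

Over $\cU$, the underlying set of $Y$ is the zero section. So the construction of Section \ref{sec-class} applies to $tW$ for every $t\in\C$, including $t=0$. The condition $H^0(\cV)=0$ bounds the multidegrees, so $\cU$ is of finite type. We obtain a class $\cZ(t)$ which is polynomial in $t$.

For $c\in\C$, consider the $\Gamma$-equivariant automorphism
$$(x_i,\xi_i)\longmapsto(e^{q_ic}x_i,\ e^{-q_ic}\xi_i).$$
It preserves $\lambda$ and $\Lambda_0$. It takes the graph of $t\,dW$ to the graph of $e^{-c}t\,dW$. It acts trivially on $\cL$, because $\rk R\pi_*L_i+\rk R\pi_*E_i=0$ by \eqref{ranks}. Hence $\cZ(t)=\cZ(e^{-c}t)$, and so $\cZ(1)=\cZ(0)$.

For $t=0$ we have $i_0=i_1$. Then $X=\bV(A[-1]\oplus B[-1])$, and $\cO_X$ is the exterior algebra of $A^\vee\oplus B^\vee$. As $b$ is linear in $\xi$, the class $\sG$ is $\pm\beta$, placed in the summand $A^\vee\otimes B^\vee[2]$ of $\cO_X$. By \eqref{res-explicit} and Lemma \ref{lem-gysin}(2), $\Res$ is the projection onto the top exterior power. Therefore $\cZ(0)=\pm\det\beta$.
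\qed

\subsection{A proof of Theorem \ref{thm-free}, Part (2)}
We have $L_i^{r_i}=M$. Apply Section \ref{sec-class} to the polynomial $x_i^{r_i}$ and the $\mathbb G_m$-torsor of $L_i$ over $S=\cP^{0,\rm sm}$. This gives $X_i$, $\sG_i$ and a class $\cZ_i$. By the proof of Part (1), we can choose its sign so that $\cZ_i$ restricts to $\det\beta_i$ on $\cU_i^{\rm sm}$. This proves existence.

For $W$ itself, $X$ is the product of the $X_i$ over $S$, and $\sG=\sum_i\sG_i$. The residue is the product of the residues of the factors. We expand $\sG^D/D!$ and apply Lemma \ref{lem-weight} to each factor. Only the term $\prod_i\sG_i^{D_i}/D_i!$ survives, so $\cZ=\pm\cZ_1\wedge\cdots\wedge\cZ_n$. The formula for $\cvir$ now follows from Theorem \ref{thm-main}.

It remains to prove uniqueness. Fix a smooth twisted curve with coarse curve $C$, and write $|L|$ for the pushforward of a line bundle $L$ to $C$. By \eqref{ranks}, both $|L_i|$ and $\omega_C\otimes|E_i|^{-1}$ have degree $g-1-D_i$. Since $q_i\neq0,1$, each of them defines a quasi-finite \'etale map from the fiber of $\cP^0$ to $\operatorname{Pic}^{g-1-D_i}(C)$.

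The locus of effective line bundles in $\operatorname{Pic}^{g-1-D_i}(C)$ is empty or has codimension $D_i+1$. The complement of $\cU_i$ in the fiber is the union of the two preimages of this locus. Hence $\cP^{0,\rm sm}\setminus\cU_i$ has codimension at least $D_i+1$.

On the smooth stack $\cP^{0,\rm sm}$ the complex $\cQ$ is a vector bundle, because $\deg M>0$. So the local cohomology of $\bigwedge^{D_i}\cQ\otimes\cL_i$ along the complement of $\cU_i$ vanishes in degrees $\leq D_i$. Restriction to $\cU_i^{\rm sm}$ is therefore injective on $H^{D_i}$.
\qed

\begin{remark}
The codimension bound gives uniqueness only. The obstruction to extending $\det\beta_i$ lies in local cohomology of degree $D_i+1$, and the residue construction shows that it vanishes. For a general $W$ the complement of $\cU$ can have codimension at most $D$, and we make no uniqueness claim.
\end{remark}

\subsection{A proof of Corollary \ref{cor-elliptic}}
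Here all $D_i=0$, so $\cZ\in H^0(\cP^0,\cL)$. On the dense open substack $\cU$, the complexes $R\pi_*L_i$ and $R\pi_*E_i$ are acyclic. In the resulting trivializations of their determinants, the sections $\vartheta(L_i)$ and $\vartheta(E_i)$ are equal to $1$. By Theorem \ref{thm-free}(1), $\cZ=\pm1$ in the same trivialization.
\qed

\begin{remark}\label{rem-elliptic}
On the curve $\C/(\mathbb Z+\tau\mathbb Z)$, let $|M|(-p_1)$ correspond to the point $z$. Then $|L_i|$ corresponds to $z_i=q_iz+b_i-a_i\tau$, where $e^{2\pi\sqrt{-1}a}$ and $e^{2\pi\sqrt{-1}b}$ lie in $G$. In terms of the odd Jacobi theta function, the corollary reads
$$\cZ=\pm\prod_i\frac{\vartheta_{11}(z-z_i;\tau)}{\vartheta_{11}(z_i;\tau)} .$$
Up to the customary exponential factor, this is the contribution of one pair of group elements to the orbifold elliptic genus \cite{KYY,BH}. For $W=x^r$, the quotient at $z=0$ is $r-1$ at the trivial root and $-1$ at the other roots. These are the values of Witten's class in genus one, up to a common sign.
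\end{remark}

\section{A Ward identity}\label{sec-ward}

In this section we differentiate $\cZ$ along the Jacobian.

\subsection{Vertical Atiyah classes}
We identify the Lie algebra of $\Gamma$ with $\C$ by means of $\chi$. The relative tangent bundle of $\cP\to\mathfrak M$ is then $R^1\pi_*\cO=\mathbb E^\vee$. So a perfect complex $\cF$ on $\cP$ has a relative Atiyah class
$$\at(\cF):\cF\longrightarrow\cF\otimes\mathbb E[1].$$
It is natural in $\cF$ and satisfies the Leibniz rule. It vanishes on complexes pulled back from $\mathfrak M$.

\begin{definition}
The operator $\varrho$ is the derivation induced by
$$\at(\cQ)|_\cW:\Omega_\cW\to\Omega_\cW\otimes\mathbb E[1].$$
We put $\nu=-\at(\cL)|_\cW$. Over smooth curves let $\eta=M\otimes\omega_{\log}^{-1}$, viewed on the coarse curve. For a rational combination $N'$ of $K$ and the markings, we put
$$\nu(N')=\at\big(\langle\eta,N'\rangle\big)\big|_{\cW^{\rm sm}}\in H^1(\cW^{\rm sm},\mathbb E),$$
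where $\langle\ ,\ \rangle$ now denotes the Deligne pairing \cite{De}.
\end{definition}

Both $\cQ$ and $\langle\eta,N'\rangle$ depend only on the pair $(\cC,M)$. Thus $\varrho$ and $\nu(N')$ depend only on the family of twisted curves over $\cW$.

\subsection{A proof of Theorem \ref{thm-ward}}
We regard $\cZ$ as a morphism $\cO\to\bigwedge^D\cQ\otimes\cL[D]$ on $\cP^0$. Since $\at(\cO)=0$, naturality gives
$$\at\big(\textstyle\bigwedge^D\cQ\otimes\cL\big)\circ\cZ=0 .$$
We apply the Leibniz rule, restrict to $\cW$, and use Theorem \ref{thm-main}. This gives $\varrho(\cvir)=\nu\cup\cvir$.

It remains to compute $\nu$ over smooth curves. We write rational line bundles additively and put
$$N_i=\Big(\frac12-q_i\Big)K+\sum_j(\theta_i^j-q_i)\,p_j .$$
Then $\sum_iN_i$ is the divisor $N$ of \eqref{charge}. On the coarse universal curve we have
$$|L_i|-\frac K2=-N_i+q_i\eta,\qquad|E_i|-\frac K2=N_i+(1-q_i)\eta .$$
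By Deligne's Riemann-Roch isomorphism \cite{De}, $\det R\pi_*L$ is equal to $\frac12\langle L-\frac K2,L-\frac K2\rangle$ plus a term independent of $L$. Therefore
\begin{equation}\label{level}
\cL=-\frac{\hc}{2}\langle\eta,\eta\rangle-\langle\eta,N\rangle\qquad\text{in }\operatorname{Pic}(\cP^{\rm sm})\otimes\mathbb Q .
\end{equation}
The bundle $\eta$ is trivial along $\cW$. By bilinearity of the Deligne pairing, $\at\langle\eta,\eta\rangle$ vanishes on $\cW^{\rm sm}$. Hence $\nu|_{\cW^{\rm sm}}=\nu(N)$.
\qed

\end{document}
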